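\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title[Blow-Up Solutions of the Generalized Jang Equation]
{Sharp Existence, Asymptotics, and Uniqueness for Blow-Up Solutions of the Generalized Jang Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Jang equation with a warping factor that vanishes to order $b$ at an outermost apparent horizon. Each horizon component has an intrinsic order $\ell\in\{1,2,\dots,\infty\}$, and cylindrical blow-up is shown to occur exactly when $b<(\ell+1)/2$. No assumption is made on the null expansions of the distance surfaces. We compute the leading term of the fastest blow-up and determine all possible leading coefficients of the slower one. The fast solution is proved to be unique, except possibly when $\ell=\infty$ and $0<b\le 1/2$. In particular, the blow-up solution of the classical Jang equation is unique.
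\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Jang's equation \cite{Jang} was used by Schoen and Yau \cite{SY} to reduce the positive energy theorem to the time symmetric case, and it was they who discovered that its solutions may blow up at apparent horizons. With the Penrose inequality in mind, Bray and Khuri \cite{BK1}, \cite{BK2} introduced a version in which the Jang graph lies in a warped product $(M\times\mathbb R,g+\phi^2dt^2)$. For later developments of this program see \cite{HK2} and \cite{BDKS}. The warping factor $\phi$ is meant to vanish at the horizon, which makes the equation singular there. Our aim is to determine, for prescribed $\phi$, when blow-up solutions exist, how they blow up, and how many there are.

Let $(M,g,k)$ be a smooth initial data set, where $M$ is a connected 3-manifold with interior $M^\circ$, compact boundary, and one asymptotically flat end. No energy condition will be needed. The generalized Jang equation is
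\begin{equation}\label{GJ}
\J(f):=\left(g^{ij}-\frac{\phi^{2}f^{i}f^{j}}{1+\phi^{2}|\nabla f|^{2}}\right)
\left(\frac{\phi\nabla_{ij}f+\phi_{i}f_{j}+\phi_{j}f_{i}}
{\sqrt{1+\phi^{2}|\nabla f|^{2}}}-k_{ij}\right)=0,
\end{equation}
and the classical equation is the case $\phi\equiv1$. Write $\tau=\dist(\cdot,\partial M)$. We assume that $\phi$ is smooth and positive on $M^\circ$, and that near each boundary component
\begin{equation}\label{phi}
\phi=\tau^b\widetilde\phi,\qquad b\ge0,
\end{equation}
with $\widetilde\phi$ smooth and positive up to the boundary. The exponent may depend on the component. In the end, with $r=|x|$ and $j=0,1,2$, we assume
\begin{equation}\label{AF}
|\partial^j(g-\delta)|+|\partial^j(\phi-1)|+r|\partial^jk|=O(r^{-1-j}),\qquad \Tr k=O(r^{-3}),
\end{equation}
and we look for solutions with
\begin{equation}\label{decay}
|\nabla^jf|=O(r^{-\frac12-j}),\qquad j=0,1,2.
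\end{equation}
The trace condition is that of \cite{SY}. A condition of this kind is implicit whenever \eqref{decay} is asserted, since \eqref{GJ} and \eqref{decay} force $\Tr k=O(r^{-5/2})$.

A surface $S$ with a chosen unit normal has null expansions $\theta_\pm=H_S\pm\Tr_Sk$. We suppose that the components of $\partial M$ are divided into a future part $\partial_+M$ and a past part $\partial_-M$, with $\theta_\pm=0$ on $\partial_\pm M$ for the normal pointing into $M$. The boundary is an \textit{outermost apparent horizon} if its components are the only closed, connected, embedded, two-sided surfaces in $M$ on which $\theta_+$ or $\theta_-$ vanishes identically.

The existence theory in this setting is due to Han and Khuri \cite[Theorem 1.1]{HK}. Let $S_\tau$ be the level sets of $\tau$. Assuming that for some $l\ge1$
\begin{equation}\label{HKhyp}
C^{-1}\tau^l\le\theta_\pm(S_\tau)\le C\tau^l
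\end{equation}
and that $b<\frac{l+1}2$, they found a solution with $\pm f$ comparable to $\tau^{-b-(l-1)/2}$. Assuming that $|\theta_\pm(S_\tau)|\le C\tau^l$ and $\frac12\le b<\frac{l+1}2$, they found one with $\pm f$ comparable to $\tau^{1-2b}$. In both statements $\tau^0$ stands for $-\log\tau$. Condition \eqref{HKhyp} is a real restriction. If $L$ is the stability operator of the horizon, that is, the linearization of $\theta_\pm$ under normal variations, then \eqref{HKhyp} requires the function $L1$ to be positive or identically zero.

More is known for $\phi\equiv1$. Metzger \cite{Me} constructed a blow-up solution and raised the question of its uniqueness. Eichmair and Metzger proved uniqueness for $k=0$ and suggested that it holds for general $k$ \cite[Section 4]{EM}. Yu \cite{Yu} showed that if the principal eigenvalue $\lambda$ of $L$ is positive, then every blow-up solution satisfies $\pm f=-\lambda^{-1/2}\log\tau+O(1)$.

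We replace the distance surfaces by a foliation adapted to both the horizon and the warping factor. Let $\Sigma$ be a component of $\partial_\pm M$. Functions on $\Sigma$ are extended to be constant along normal geodesics. It will be shown in Lemma \ref{fol} that there are a smooth function $w>0$ on $\Sigma$ and a constant $\mu\ge0$ with
\begin{equation}\label{weq}
Lw=\mu\,\omega,\qquad \omega:=(\widetilde\phi|_\Sigma)^{-2}w^{1-2b},
\end{equation}
and a smooth function $s=\tau/w+O(\tau^2)$ near $\Sigma$ whose level sets satisfy
\begin{equation}\label{leaves}
\theta_\pm(\Sigma_s)=\vartheta(s)\,\omega,\qquad \vartheta(s)>0\ \text{ for }s>0.
\end{equation}
The \textit{order} $\ell\in\{1,2,\dots,\infty\}$ of $\Sigma$ is the order of vanishing of the smooth function $\vartheta$ at $0$. It does not depend on $\phi$, and $\ell=1$ exactly when $\Sigma$ is strictly stable. For a small $s_0>0$ define
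\begin{equation}\label{profiles}
\Gamma(s)=\int_s^1\frac{d\rho}{\rho^{2b}},\qquad
I(s)=2\int_0^s\frac{\vartheta(\rho)}{\rho^{2b}}\,d\rho,\qquad
\Psi(s)=\int_s^{s_0}\frac{d\rho}{\rho^{2b}\sqrt{I(\rho)}}.
\end{equation}
The integral $I$ converges exactly when $b<\frac{\ell+1}2$. In the following theorem, limits at the boundary are uniform and the sign $\pm$ refers to $\partial_\pm M$.

\begin{theorem}\label{main}
Let $(M,g,k)$ and $\phi$ satisfy \eqref{phi} and \eqref{AF}, and let $\partial M$ be an outermost apparent horizon.

$\operatorname{(1)}$ If $b<\frac{\ell+1}2$ on every component, then there is a smooth solution of \eqref{GJ} on $M^\circ$ which satisfies \eqref{decay} and
\[
\pm f/\Psi(s)\to1\quad\text{as }\tau\to0.
\]
Any solution near a component with $\pm f/\Gamma(\tau)\to\infty$ has these asymptotics.

$\operatorname{(2)}$ Suppose in addition that no component has both $\ell=\infty$ and $0<b\le\frac12$. Then this is the only solution on $M^\circ$ which tends to zero at infinity and satisfies $\pm f/\Gamma(\tau)\to\infty$.

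$\operatorname{(3)}$ Suppose that $\frac12\le b<\frac{\ell+1}2$ on every component, and let $\alpha$ be a positive continuous function on $\partial M$. A solution satisfying \eqref{decay} and
\[
\pm f/\Gamma(\tau)\to\alpha\quad\text{as }\tau\to0
\]
exists if and only if $\alpha$ is a constant multiple of $w^{2b-1}$ on each component where $b\ge1$. On components where $b<1$ there is no restriction on $\alpha$.

$\operatorname{(4)}$ If $b\ge\frac{\ell+1}2$ on some component, then every solution defined near that component satisfies, for small $\tau$,
\[
\pm f\le C\int_\tau^1\rho^{1-b}\,d\rho .
\]
\end{theorem}

Lemma \ref{fol} shows that \eqref{HKhyp} implies $\ell=l$, and that $|\theta_\pm(S_\tau)|\le C\tau^l$ implies $\ell\ge l$. Parts (1) and (3) therefore contain the theorem of Han and Khuri, with exact leading terms in place of two-sided bounds. Part (4) shows that the range of $b$ is optimal. Beyond it $\pm f$ is bounded above if $b<2$, and for no such $b$ can the graph become cylindrical in the sense that $\mp\phi\,\partial_\tau f\to\infty$.

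\begin{remark}
If $\ell<\infty$, write $\vartheta=\kappa s^\ell+O(s^{\ell+1})$ and $a=b+\frac{\ell-1}2$. By \eqref{error} below, the asymptotics in (1) take the form
\begin{equation}\label{explicit}
\pm f=\begin{cases}
\dfrac1a\sqrt{\dfrac{\ell+1-2b}{2\kappa}}\left(\dfrac w\tau\right)^{a}+O\Big(\displaystyle\int_\tau^1\rho^{-a}d\rho\Big)&\text{if }a>0,\\[2ex]
-\kappa^{-1/2}\log\tau+O(1)&\text{if }a=0.
\end{cases}
\end{equation}
For $\phi\equiv1$ the second line is Yu's theorem. At a strictly stable horizon with $0<b<1$ the first line reads $\pm f=b^{-1}\sqrt{1-b}\,(w/\tau)^b+O(1)$, where $Lw=\widetilde\phi^{-2}w^{1-2b}$.
\end{remark}

For $b<\frac12$ the function $\Gamma$ is bounded, so that (2) concerns all blow-up solutions. This has the following consequence.

\begin{cor}\label{classical}
If $(M,g,k)$ is as in Theorem \ref{main}, then the classical Jang equation has exactly one solution which tends to $\pm\infty$ at $\partial_\pm M$ and to zero at infinity.
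\end{cor}

This answers the uniqueness question of \cite{Me} and \cite{EM} in dimension three, for disjoint future and past horizons. We do not decide uniqueness in the case excluded from (2), or for a given $\alpha$ in (3). Nor do we treat the coupled systems in which $\phi$ depends on $f$.

Section \ref{sec2} contains the interior theory. In Section \ref{sec3} we exclude nonsmooth trapped sets and construct the foliation, and in Section \ref{sec4} we build barriers at the horizon. Existence is proved in Section \ref{sec5}. The difficulty there is that curvature estimates degenerate where $\phi$ vanishes, so a region on which approximate solutions diverge might meet $\partial M$ irregularly. Uniqueness is proved in Section \ref{sec6}.

\section{Interior Estimates and Sub and Supersolutions}\label{sec2}

Set $p=\phi|\nabla f|$, $W=\sqrt{1+p^2}$, $v=\phi\nabla f/W$, $q=|v|$, and $\overline g^{ij}=g^{ij}-v^iv^j$. Since $\overline g^{ij}f_j=W^{-2}f^i$,
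\begin{align}\label{forms}
\begin{split}
\J(f)&=\frac\phi W\,\overline g^{ij}\nabla_{ij}f+\frac{2\langle\nabla\phi,\nabla f\rangle}{W^3}-\overline g^{ij}k_{ij}\\
&=\operatorname{div}v+W^{-2}\langle v,\nabla\log\phi\rangle-\Tr k+k(v,v).
\end{split}
\end{align}
Where $\nabla f\ne0$, orient the level sets of $f$ by $\nu=-\nabla f/|\nabla f|$. Let $P$ be the trace of $k$ over them and $\theta=H+P$ their future expansion. Substituting $v=-q\nu$ and $\nu(q)=qW^{-2}\nu(\log p)$ into \eqref{forms} gives
\begin{equation}\label{Q}
\Q(f):=-\frac{W^2}q\J(f)=\nu\big(\log(\phi^2|\nabla f|)\big)+W^2\theta+\frac1q\Big(\frac P{1+q}+k(\nu,\nu)\Big).
\end{equation}
The last term is $O(1+p^{-1})$. A subsolution has $\J\ge0$, or $\Q\le0$, and a supersolution satisfies the opposite inequalities. Comparison arguments rest on the fact that $\J(f_1)\ge\J(f_2)$ at a local minimum of $f_1-f_2$. The substitution $(f,k)\mapsto(-f,-k)$ reverses the sign of $\J$ and exchanges future and past, so local statements will be proved at future components only.

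The gradient estimate below follows the method of Korevaar \cite{Ko}, which was applied to Jang's equation in \cite{Ei}.

\begin{lemma}\label{grad}
Let $\phi>0$ on a small closed ball $B_\rho(x_0)$, and let $f\ge0$ solve $\J(f)=F(x,f)$ there, with $\partial_tF\ge0$ and $f(x_0)<T$. Then $|\nabla f(x_0)|$ is bounded in terms of $\rho$, $T$, the data on the ball, and the $C^1$ norm of $F$ on $B_\rho(x_0)\times[0,2T]$.
\end{lemma}

\begin{proof}
Let $N$ be the downward unit normal of the graph in the warped product, extended by vertical translation, and let $\Theta=-\langle\partial_t,N\rangle=\phi/W$. The horizontal part of $N$ is $v$, and the mean curvature is
\begin{equation}\label{H}
H=\phi^{-1}\operatorname{div}(\phi v)=\J(f)+\Tr k-k(v,v)+|v|^2\langle v,\nabla\log\phi\rangle .
\end{equation}
Bars denote operators on the graph. The Jacobi equation \cite[Lemma 3.1]{HK} is
\[
\overline\Delta\Theta+\big(|\mathrm{II}|^2+\operatorname{Ric}(N,N)+N(H)\big)\Theta=0.
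\]
Since $\nabla_NN=-\overline\nabla\log\Theta$ and $\partial_tF\,\langle v,\nabla f\rangle\ge0$, it yields $\overline\Delta\Theta\le C(\Theta+|\overline\nabla\Theta|)$ for $t\le2T$.

Put $\varphi=1-\rho^{-2}\dist(x,x_0)^2-t/2T$ and $\eta=e^{K\varphi}-1$. The function $\eta/\Theta$ has a positive maximum on the graph. At that point $\overline\Delta\eta\le C(\eta+|\overline\nabla\eta|)$, and since $H$ is bounded this gives $K^2|\overline\nabla\varphi|^2\le C(1+K)$. Also $(2T)^{-1}=|\partial_t\varphi|\le C(|\overline\nabla\varphi|+\Theta)$. For a fixed large $K$ we obtain a lower bound for $\Theta$ at the maximum. Since $\varphi\ge\frac12$ above $x_0$, a lower bound for $\Theta(x_0)$ follows.
\end{proof}

Higher derivatives are then controlled by standard elliptic theory \cite{GT}.

\begin{lemma}\label{subsuper}
Let $a\ge0$ be smooth on $M^\circ$. Let $\underline f<\overline f$ be continuous on $M^\circ$ and smooth outside a compact subset. Suppose that locally $\underline f$ is a maximum of finitely many smooth functions with $\J(f)\ge af$, and $\overline f$ is a minimum of finitely many with $\J(f)\le af$. Then $\J(f)=af$ has a smooth solution with $\underline f\le f\le\overline f$.
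\end{lemma}

\begin{proof}
Fix a smooth $f_0$ with $\underline f<f_0<\overline f$. Embed a neighborhood of a large compact domain $D\subset M^\circ$ in a closed manifold, and extend $g$, $k$, $\phi>0$, $a\ge0$ and $\underline f<f_0<\overline f$ smoothly. Let $\zeta>0$ equal a small constant $\delta$ on $D$. If $\zeta$ is large outside the neighborhood, then $\underline f$ and $\overline f$ are global sub and supersolutions of $\J(f)=af+\zeta(f-f_0)$. To solve this equation apply the continuity method to
\[
\J(f)-af-\zeta(f-f_0)=(1-\varrho)(\J(f_0)-af_0),\qquad0\le\varrho\le1.
\]
Since $a+\zeta>0$, the linearization is invertible and the maximum principle bounds $f$. Lemma \ref{grad} bounds the derivatives. The solution for $\varrho=1$ lies between $\underline f$ and $\overline f$, again by the maximum principle. Now let $\delta\to0$, exhaust $M^\circ$, and use Lemma \ref{grad} to pass to a limit.
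\end{proof}

At infinity we use a variant of the barrier of \cite{SY}.

\begin{lemma}\label{infinity}
For large $R$ the function $B=R^2(r-R)^{-1/2}$ is a supersolution on $\{r>R\}$, and $-B$ is a subsolution. A solution with $|f|\le B$ satisfies \eqref{decay}.
\end{lemma}

\begin{proof}
By \eqref{forms},
\[
\J(B)=q\left(\frac{3|\nabla r|}{2(r-R)W^2}-\frac2r+O(r^{-2})\right)+O(r^{-3}).
\]
We have $(r-R)W^2\ge\frac9{10}r$. This is clear for $r\ge10R$, and otherwise the left side is at least $C^{-1}R^2$. Hence $\J(B)\le-q/4r+Cr^{-3}$, which is negative because $q\ge C^{-1}\min(1,R^2r^{-3/2})$. The assertion for $-B$ follows by symmetry.

For the last claim rescale a ball of radius $r/2$ to unit size. Lemma \ref{grad} allows us to view the equation for $f/r$ as a linear uniformly elliptic equation with right side $r\Tr k$. By interpolation in \eqref{AF} this has $C^{1/2}$ norm $O(r^{-3/2})$, and the Schauder estimates give \eqref{decay}.
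\end{proof}

\section{Consequences of the Outermost Condition}\label{sec3}

We need the following result of Andersson and Metzger \cite{AM1}, \cite{AM2} and Eichmair \cite{Ei}; see also \cite[Sections 3.5, 3.6]{AEM}. Domains are closed, need not be connected, and have boundaries oriented outward.

\begin{theorem}\label{MOTS}
Let $D_1\subset\operatorname{int}D_2$ be smooth domains in a 3-dimensional initial data set, such that $G=\operatorname{int}D_2\setminus D_1$ is relatively compact and $\theta_+(\partial D_1)<0<\theta_+(\partial D_2)$. Then there is a smooth domain $D$ between them with $\partial D\subset G$ and $\theta_+(\partial D)=0$. Its boundary is stable, and so has second fundamental form bounded in terms of the ambient metric and $|k|_{C^1}$. Moreover, with $C$ depending only on $\sup|k|$,
\begin{equation}\label{almost}
|\partial D|\le|\partial D'|+C\Vol(D\triangle D')\quad\text{whenever }D\triangle D'\Subset G.
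\end{equation}
\end{theorem}

Extend $g$ and $k$ smoothly to $\widehat M=M\cup(\partial M\times(-1,0))$. We say that a smooth function $\rho$ \textit{touches} a closed set $Y\subset\widehat M$ at $x\in Y$ if $\rho(x)=0$, $\nabla\rho(x)\ne0$, and $\rho\le0$ on $Y$ near $x$. The set $Y$ is \textit{weakly future (past) trapped} if in every such case the surface $\{\rho=0\}$, oriented by $\nabla\rho$, has $\theta_+\le0$ ($\theta_-\le0$) at $x$.

\begin{prop}\label{notrap}
Let $\partial'$ be a union of components of $\partial M$ containing $\partial_+M$. Let $Z\subset M$ be a compact set which meets $M^\circ$, is disjoint from $\partial M\setminus\partial'$, and has positive lower volume density at each point of $Z\cap M^\circ$. Then $Y=Z\cup(\partial'\times(-1,0])$ is not weakly future trapped. The same holds with future and past exchanged.
\end{prop}

\begin{proof}
Suppose that it is, and let $d=\dist(\cdot,Y)$.

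{\it Step 1. Smooth approximation.}
Let $D$ be a smooth domain containing $Y$ in its interior, and let $x$ minimize $d$ on $\partial D$, with $d(x)$ small. We claim that
\begin{equation}\label{ricc}
\theta_+(\partial D)(x)\le C_0\,d(x),
\end{equation}
where $C_0\ge1$ depends only on the data. Take a small surface $S$ tangent to $D$ from outside at $x$, with slightly smaller second fundamental form. The function $d(x)-\dist(\cdot,S)$ is smooth along a shortest geodesic from $Y$ to $x$, and it touches $Y$ at the foot point. Its level set there has $\theta_+\le0$. By the Riccati equation, $\theta_+$ of the level sets increases along the geodesic at a rate at most $C_0$. This proves \eqref{ricc}.

For small $\eta>0$ choose smooth neighborhoods $D_1\subset\{d<\eta/C_0\}$ of $Y$ and $D_2\subset\{d<2\eta\}$ of $\{d\le\eta\}$. Let $h=\eta+h_1-h_2$, where $h_i\ge0$ is large on $\partial D_i$, $h_1$ is supported in $\{d<\eta/C_0\}$, and $h_2$ in $\{d>\eta\}$. Theorem \ref{MOTS} for $k-\frac12hg$ gives a domain $D_\eta$ between $D_1$ and $D_2$ with $\theta_+(\partial D_\eta)=h$. By \eqref{ricc} its boundary cannot enter $\{d<\eta/C_0\}$, where $h\ge\eta$. Hence $\theta_+(\partial D_\eta)\le\eta$.

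{\it Step 2. A horizon enclosing $Y$.}
Let $E$ be the union of $\partial'\times(-1,0]$ with the part of $M$ inside a large coordinate sphere. Then $Y\subset\operatorname{int}E$. Also $\theta_+(\partial E)\ge0$, because a past component has $\theta_+=0$ for the normal pointing out of $M$. Fix a smooth $\chi$ equal to $1$ near $Y$ and to $-1$ near $\partial E$. Theorem \ref{MOTS} for $k-\eta\chi g$ gives $\Omega_\eta$ between $D_\eta$ and $E$ with $\theta_+(\partial\Omega_\eta)=2\eta\chi$. The curvature bound and the constant in \eqref{almost} are now independent of $\eta$.

Suppose that along a sequence $\eta\to0$ two local sheets of $\partial\Omega_\eta$ approach the same point $x$. We may take them to be adjacent. By the curvature bound they are graphs over a common disc of small radius $\rho$, at distance at most $C\rho^2+o(1)$ from each other. The slab between them eventually has faces of area at least $\rho^2$, lateral area at most $C\rho^3$, and volume at most $C\rho^4$. It lies in $\operatorname{int}E$, since its faces do and it is too thin to contain a piece of the exterior of $E$.

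If the slab is outside $\Omega_\eta$, then adding it violates \eqref{almost} for small $\rho$. So it is inside, and no third sheet approaches $x$. If $x\notin Y$, then removing the slab violates \eqref{almost}. If $x\in Y$, then $\Vol(Y\cap B_\rho(x))\le C\rho^4$ for all small $\rho$. This is impossible, since $Y$ has positive density at all its points, including those on $\partial'$.

A subsequence of $\Omega_\eta$ therefore converges smoothly to a domain between $Y$ and $E$, whose boundary is embedded, lies in $M$, and has $\theta_+=0$. This domain meets the connected set $M^\circ$ without containing it, so its boundary meets $M^\circ$. This contradicts the outermost condition.
\end{proof}

The next construction is a weighted form of the foliation by surfaces of constant null expansion used by Galloway \cite{Ga}. For the principal eigenvalue of $L$ and of its adjoint see \cite{AMS}. A \textit{defining function} for $\Sigma$ is a smooth positive multiple of $\tau$ near $\Sigma$.

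\begin{lemma}\label{fol}
For each component $\Sigma$ of $\partial_+M$ there exist $w$, $\mu$, $s$, $\vartheta$ satisfying \eqref{weq} and \eqref{leaves}. Let $\sigma$ be any defining function. If its level sets have $\theta_+\le C\sigma^l$ then $\ell\ge l$, and if they have $\theta_+\ge C^{-1}\sigma^l$ then $\ell\le l$. In particular $\ell$ is independent of $\phi$.
\end{lemma}

\begin{proof}
Let $Lw_1=\lambda w_1$ with $w_1>0$. If $\lambda<0$, then $Z=\{\tau\le\eps w_1\}$ contradicts Proposition \ref{notrap} for small $\eps$. If $\lambda=0$, take $w=w_1$ and $\mu=0$. If $\lambda>0$ and $b=0$, take the principal eigenfunction and eigenvalue $\mu>0$ of $\widetilde\phi^2L$. If $\lambda>0$ and $b>0$, then $\eps w_1$ and $\eps^{-1}w_1$ are ordered sub and supersolutions of $Lw=\widetilde\phi^{-2}w^{1-2b}$, which gives $w$ with $\mu=1$.

Let $\theta_+[u]$ be the expansion of the graph $\tau=u(y)$, $y\in\Sigma$, and consider in H\"older spaces the map
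\[
(u,c)\mapsto\Big(\theta_+[u]-c\,\omega,\ \textstyle\int u\big/\int w\Big).
\]
Its derivative at $(0,0)$ is Fredholm of index zero. Suppose $Lu=c\omega$ and $\int u=0$. If $\lambda>0$ then $u=cw/\mu$, so $c=0$ and $u=0$. If $\lambda=0$, pairing with a positive element of $\ker L^*$ gives $c=0$, and then $u\in\mathbb Rw$ vanishes. Thus the map is locally invertible. The preimage $(u_s,\vartheta(s))$ of $(0,s)$ is smooth and has derivative $(w,\mu)$ at $s=0$. The graphs of $u_s$ therefore foliate a collar and define $s$. If $\vartheta(s_1)\le0$ for some $s_1>0$, then $Z=\{s\le s_1\}$ contradicts Proposition \ref{notrap}.

At a point of a level set of $\sigma$ where $s$ is largest, its expansion is at least $\vartheta(s)\omega$. Where $s$ is smallest, it is at most $\vartheta(s)\omega$. Since $s$ and $\sigma$ are comparable, the remaining claims follow.
\end{proof}

We use $(y,s)$ as coordinates near $\Sigma$. Define an elliptic operator on $\Sigma$, with positive principal part and no zeroth order term, by
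\[
\omega\A u=uLw-L(wu).
\]
The linearized expansion of a graph $s=u(y)$ at $u=0$ is then $\omega(\vartheta'(0)u-\A u)$.

We will also use the following elementary fact. If $U\subset\Sigma$ is open and nonempty, and $\mathcal P$ is a second order operator with positive definite principal part, then there is a smooth $\zeta>0$ on $\Sigma$ with
\begin{equation}\label{morse}
d\zeta\ne0\quad\text{and}\quad\mathcal P\zeta>0\qquad\text{on }\Sigma\setminus U.
\end{equation}
It suffices to exponentiate a large multiple of a Morse function whose critical points lie in $U$.

\section{Barriers at the Horizon}\label{sec4}

Fix a future component $\Sigma$ and a defining function $\sigma$, and put $\widehat\phi=\sigma^{-b}\phi$. For a decreasing function $\psi(\sigma)$ set $m=-\sigma^{2b}\psi'>0$. Then $p=\widehat\phi|\nabla\sigma|\sigma^{-b}m$ and $\phi^2|\nabla\psi|=\widehat\phi^2|\nabla\sigma|m$, so \eqref{Q} becomes
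\begin{equation}\label{ode0}
\frac{m\,\Q(\psi)}{|\nabla\sigma|}=m'+\widehat\phi^2|\nabla\sigma|\,\theta\,\sigma^{-2b}m^3+O(m+\sigma^b).
\end{equation}
The implied constant does not depend on $\psi$. The weight $\omega$ was chosen so that $\widehat\phi^2|\nabla s|\,\omega=1+O(s)$ when $\sigma=s$. In that case
\begin{equation}\label{ode}
\frac{m\,\Q(\psi)}{|\nabla s|}=m'+(1+O(s))\,s^{-2b}\vartheta\,m^3+O(m+s^b).
\end{equation}

Assume first that $b<\frac{\ell+1}2$. For every finite $l$ with $1\le l\le\ell$ we then have
\begin{equation}\label{Ibound}
I\le Cs^{l+1-2b},\qquad|\Psi'|\ge C^{-1}s^{-b-\frac{l+1}2},
\end{equation}
and in particular $\Psi\to\infty$. On the interval where $I+c>0$ define
\[
\Psi_c^\pm(s)=\int_s^{s_0}\frac{e^{\pm A\rho}\,d\rho}{\rho^{2b}\sqrt{I(\rho)+c}}.
\]

\begin{prop}\label{compare}
Let $b<\frac{\ell+1}2$ and $c_0>0$. There are $A$ and $s_0$ such that for $|c|\le c_0$, $\Psi_c^+$ is a strict supersolution and $\Psi_c^-$ a strict subsolution. Moreover, if $f$ is a solution on $\{0<s\le s_1\}$ with $s_1\le s_0$, the following hold.

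$\operatorname{(1)}$ $f-\Psi_0^+\le\max_{\Sigma_{s_1}}(f-\Psi_0^+)$.

$\operatorname{(2)}$ Let $0\le c<c_0$, with $c=0$ if $b<\frac12$. If $\liminf_{s\to0}f/\Gamma(s)\ge c^{-1/2}\in(0,\infty]$, then $f-\Psi_c^-\ge\min_{\Sigma_{s_1}}(f-\Psi_c^-)$. If $\limsup_{s\to0}f/\Gamma(s)\le c^{-1/2}$, then $f-\Psi_c^+\le\max_{\Sigma_{s_1}}(f-\Psi_c^+)$.
\end{prop}

\begin{proof}
For $m=e^{\pm As}(I+c)^{-1/2}$ the right side of \eqref{ode} equals
\[
\pm Am+\big(1-e^{\mp2As}+O(s)\big)s^{-2b}\vartheta m^3+O(m+s^b).
\]
If $As_0\le1$, then $m$ has a positive lower bound independent of $A$. For large $A$ the expression therefore has the sign $\pm$.

For (1) we use a barrier with a vertical tangent, as in Finn \cite{Fi}. Take $c=-I(\delta)$. Then $\Psi_c^+$ is continuous on $[\delta,s_1]$ and has derivative $-\infty$ at $\delta$. The maximum of $f-\Psi_c^+$ over $\{\delta\le s\le s_1\}$ can be attained neither on $\Sigma_\delta$ nor in the interior, so it is attained on $\Sigma_{s_1}$. Let $\delta\to0$.

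For the first claim in (2), note that $f-\Psi_{c'}^-\to+\infty$ at $\Sigma$ when $c'>c$. Its minimum is thus attained on $\Sigma_{s_1}$, and we let $c'\to c$. The second claim is (1) if $c=0$, and otherwise follows in the same way with $c'<c$.
\end{proof}

It follows that any solution with $f/\Gamma(\tau)\to\infty$ satisfies
\begin{equation}\label{error}
f=\Psi(s)+O\Big(1+\int_s^{s_0}\rho\,|\Psi'(\rho)|\,d\rho\Big)=(1+o(1))\Psi(s).
\end{equation}
For $c>0$ and $b\ge\frac12$ we have $\Psi^\pm_c(s)/\Gamma(\tau)\to c^{-1/2}w^{2b-1}$. When $b<1$ there are barriers with any leading coefficient.

\begin{lemma}\label{slow}
Let $\frac12\le b<1$ and let $\alpha>0$ be smooth on $\Sigma$. Then near $\Sigma$ the functions
\[
\Phi_\alpha^\pm=\alpha\,\Gamma(\tau)\pm\int_\tau^1\rho^{1-3b}d\rho=(\alpha+o(1))\Gamma(\tau)
\]
satisfy $\pm\Q(\Phi_\alpha^\pm)>0$.
\end{lemma}

\begin{proof}
We have $\nabla\Phi^\pm_\alpha=-\tau^{-2b}m(\partial_\tau-X)$, where $m=\alpha\pm\tau^{1-b}$ and $X=\tau^{2b}\Gamma\nabla\alpha/m$ is tangent to $S_\tau$. The field $X$ and its tangential derivatives are $O(\tau|\log\tau|)$, and its normal derivative is $O(|\log\tau|)$. Since $\nu=(\partial_\tau-X)/\sqrt{1+|X|^2}$ and $\theta_+(S_\tau)=O(\tau)$, we get $\theta=O(\tau\log^2\tau)$. By \eqref{Q},
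\[
\Q(\Phi_\alpha^\pm)=\pm(1+o(1))\frac{1-b}{\alpha}\,\tau^{-b}+O(\tau^{1-2b}\log^2\tau).
\]
The first term dominates because $b<1$.
\end{proof}

For $b\ge1$ this freedom is lost.

\begin{prop}\label{rigid}
Let $1\le b<\frac{\ell+1}2$. If a solution near $\Sigma$ satisfies $f/\Gamma(\tau)\to\alpha$, with $\alpha$ positive and continuous, then $\alpha w^{1-2b}$ is constant.
\end{prop}

\begin{proof}
Here $\ell\ge2$, so $Lw=0$. Suppose that $\alpha w^{1-2b}$ is not constant, and choose a disc $U$ whose closure contains none of its minimum points. Take $\zeta$ as in \eqref{morse} with $\mathcal P=-L$, and put $\sigma=\tau/(w+\eps\zeta)$. Then $f/\Gamma(\sigma)\to\beta:=\alpha(w+\eps\zeta)^{1-2b}$. For a fixed small $\eps$ there is a number $\beta_1$ with
\[
\beta_0:=\min_\Sigma\beta<\beta_1<\min_{\overline U}\beta .
\]
Over $\Sigma\setminus U$ the level sets of $\sigma$ have $\theta\le-C^{-1}\sigma$, and $\sigma^{1-2b}\ge\sigma^{-1}$. By \eqref{ode0} there are $\gamma,\sigma_0>0$ such that $\psi$ is a strict subsolution there, for $\sigma\le\sigma_0$, whenever $\beta_0/2\le m\le\beta_1$ and $\sigma m'\le\gamma$.

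Choose such an $m$ on $(0,\infty)$, equal to $\beta_0/2$ near $0$ and to $\beta_1$ near $\infty$. Let $\psi_\delta$ correspond to $m(\sigma/\delta)$, with $\psi_\delta(\sigma_0)=0$. The difference $f-\psi_\delta$ tends to $+\infty$ at $\Sigma$. It is bounded below, independently of $\delta$, on $\{\sigma=\sigma_0\}$ and over $\overline U$. Hence $f\ge\psi_\delta-C$. Letting $\delta\to0$ gives $f\ge\beta_1\Gamma(\sigma)-C$, which contradicts $\beta_0<\beta_1$.
\end{proof}

We now turn to the range in which $I$ diverges.

\begin{prop}\label{nonexist}
If $b\ge\frac{\ell+1}2$, then every solution near $\Sigma$ satisfies $f\le C\int_\tau^1\rho^{1-b}d\rho$ for small $\tau$.
\end{prop}

\begin{proof}
On $(\delta,s_0]$ take
\[
m=m_1+As^{b+1},\qquad m_1=Ae^{As}\Big(\int_\delta^s\rho^{\ell-2b}d\rho\Big)^{-1/2}.
\]
Then $m_1'\ge Am_1-A^{-2}s^{\ell-2b}m_1^3$, while $\vartheta\ge C^{-1}s^\ell$. For large $A$ the right side of \eqref{ode} is thus at least $(A-C)m_1+(A-CAs-C)s^b$. This is positive if $s_0$ is small. The corresponding supersolution has a vertical tangent at $s=\delta$, so as in Proposition \ref{compare}(1),
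\[
f\le\max_{\Sigma_{s_0}}f+\int_s^{s_0}\rho^{-2b}m\,d\rho .
\]
Since $\ell-2b\le-1$, the function $m_1$ tends to zero locally uniformly as $\delta\to0$.
\end{proof}

\section{Global Bounds and Existence of Blow-Up Solutions}\label{sec5}

In this section $b<\frac{\ell+1}2$ on every component. If approximate solutions were unbounded below in the interior, their translates would converge to an object of the following kind.

\begin{prop}\label{nodomain}
There is no nonempty bounded open set $\Omega\subset M^\circ$ carrying a smooth function $h$ such that $-C\le\J(h)\le0$, $h\to+\infty$ at $\partial\Omega\cap M^\circ$, and $h\ge\Psi_c^--C$ near each future component, for some $c\ge0$ for which $\Psi_c^-$ is unbounded.
\end{prop}

\begin{proof}
Suppose otherwise, and let $Z$ be the closure of $\Omega$ in $M$. Let $\partial'$ consist of $\partial_-M$ and the future components contained in $Z$, and put $Y=Z\cup(\partial'\times(-1,0])$. We will contradict the past version of Proposition \ref{notrap}.

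{\it Step 1. Density.}
The set $\{t\ge h\}$ is a smooth closed domain in $M^\circ\times\mathbb R$. By \eqref{H}, the field $N$ has bounded divergence on it over compact subsets of $M^\circ$. Let $V(\rho)$ be its volume in a small ball of radius $\rho$ centered on the graph. By the divergence theorem the graph has area at most $V'+CV$ in this ball. The isoperimetric inequality then gives $V^{3/4}\le CV'$, so $V\ge C^{-1}\rho^4$. Projecting to $M$, we get $\Vol(\Omega\cap B_\rho(x))\ge C^{-1}\rho^3$ for $x\in\Omega$, locally uniformly in $M^\circ$. This bound extends to $x\in Z\cap M^\circ$.

{\it Step 2. $Y$ is weakly past trapped.}
Suppose that $\rho$ touches $Y$ at $x_0$ and that its level set has $\theta_->0$ there. Comparison with $\partial_-M$ shows that $x_0\notin\partial_-M$, so $x_0\in Z$. After subtracting $\dist(\cdot,x_0)^4$ we may assume, on a small closed ball $D$ about $x_0$, that all level sets have $\theta_->0$ and that $\rho\le-\delta<0$ on $Z\cap\partial D$. It is enough to find a fixed smooth $\xi\le0$ on $D\cap M^\circ$ such that $f_\Lambda=\Lambda\rho+\xi$ is a strict subsolution for large $\Lambda$. Indeed, $h-f_\Lambda$ tends to $+\infty$ at $\partial\Omega\cap D$ and is at least $\Lambda\delta-C$ on $\Omega\cap\partial D$. At a fixed point of $\Omega$ close to $x_0$ it is at most $\Lambda\delta/2+C$. It would thus have an interior minimum, which is impossible since $\J(h)\le0$.

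If $x_0\in M^\circ$ take $\xi=0$, for then $\J(\Lambda\rho)$ converges to $\theta_-$ of the level sets. Otherwise $x_0$ lies on a future component in $\partial'$, and we may assume $\partial_\tau\rho>0$ on $D$. Take $\xi=-A\int_\tau^1t^{1-b}dt$ with $A\widetilde\phi\ge|\Tr k|+1$, and put $n=\Lambda\phi$.

Where $n\ge K$, the first and second derivatives of $\xi/\Lambda$ are $O(K^{-1})$. In the first line of \eqref{forms}, the first and third terms then add up to $\theta_-+O(K^{-1})$. The second term is at least $-CW^{-2}\ge -CK^{-2}$, because $\partial_\tau f_\Lambda>0$. Fix $K$ so large that $\J(f_\Lambda)>0$ on this set.

The set where $n\le K$ is eventually empty if $b=0$. If $b>0$ then $\tau\to0$ on it as $\Lambda\to\infty$. There $\phi\nabla f_\Lambda=n\nabla\rho+A\widetilde\phi\,\tau\nabla\tau$, and \eqref{forms} gives
\[
W^3\J(f_\Lambda)=\frac{2bn}\tau\,\partial_\tau\rho+(1+b)A\widetilde\phi-\Tr k+O(n+\tau)>0 .
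\]

{\it Step 3. A future component $\Sigma\not\subset Z$ is disjoint from $Z$.}
Choose a disc $U\subset\Sigma$ with $\overline U\cap Z=\emptyset$, and $C_1>0$ with $\vartheta(s)\le C_1s$. Take $\zeta$ as in \eqref{morse} with $\mathcal P=\A-8C_1$. For small $\eps$,
\[
\Omega\cap\{s\le\eps\zeta\}\subset G:=\{y\notin U,\ 0<s\le\eps\zeta\}.
\]
For a constant $\beta\in[0,\eps]$ let $X_\beta=\nabla s-\beta\nabla\zeta$, and let $\theta_\beta$ be the expansion of the level sets of $s-\beta\zeta$. For small $\eps$,
\begin{equation}\label{tilt}
\theta_\beta=\omega(\vartheta-\beta\A\zeta)+O(\beta(\beta+s))\le\omega(\vartheta-4C_1\beta\zeta)\quad\text{on }G.
\end{equation}
Define $\psi(s)$ by $-s^{2b}\psi'=m_0:=a\,e^{-A(s+I(s))}$. We take $a\in(0,1]$ so small that $h-\psi\to+\infty$ at $\Sigma$. We claim that
\[
f_\Lambda=\psi(s)+\Lambda(\eps\zeta-s)
\]
is a strict subsolution on $G$ if first $A$ is large, then $\eps$ is small, and then $\Lambda$ is large. Constants $C$ below are independent of these three parameters.

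Put $m=m_0+\Lambda s^{2b}$ and $\beta(s)=\eps\Lambda s^{2b}/m$, so that $\nabla f_\Lambda=-s^{-2b}mX_{\beta(s)}$. Then
\[
\frac{m'}m=\frac{2b\beta}{\eps s}-A\frac{m_0}m(1+I'),\qquad
\beta'=\beta\,\frac{m_0}m\Big(\frac{2b}s+A(1+I')\Big).
\]
Since $sI'$ is bounded, $0\le s\beta'\le1$ for small $\eps$. Let $\perp$ denote projection orthogonal to $X_\beta$, so that $(\nabla s)^\perp=\beta(\nabla\zeta)^\perp$. Taking the divergence of $\nu=X_{\beta(s)}/|X_{\beta(s)}|$, we find that the level sets of $f_\Lambda$ have
\[
\theta=\theta_\beta-\beta\beta'\,|(\nabla\zeta)^\perp|^2/|X_\beta|\le\theta_\beta-C^{-1}\beta\beta'.
\]
Here we used $d\zeta\ne0$. Since $\partial_\beta|X_\beta|=O(s+\beta)$, formula \eqref{Q} gives
\[
\Q(f_\Lambda)\le\nu(s)\frac{m'}m+C+C\beta\beta'+W^2\theta_\beta-C^{-1}W^2\beta\beta',
\]
with $C^{-1}\le\nu(s)\le C$. Now $CW\ge s^{-b}m\ge2\sqrt{\Lambda m_0}$, so $W\to\infty$ uniformly as $\Lambda\to\infty$. Moreover
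\[
CW^2\beta\beta'\ge\eps\Lambda m_0\,\frac{2b\beta}s .
\]
For large $\Lambda$ the last term in the bound for $\Q$ therefore absorbs both $C\beta\beta'$ and the positive term in $\nu(s)m'/m$. With \eqref{tilt} we are left with
\[
\Q(f_\Lambda)\le-C^{-1}A\frac{m_0}m(1+s^{-2b}\vartheta)+C+W^2\omega(\vartheta-4C_1\beta\zeta).
\]
Where $\beta\le\eps/2$ we have $m\le2m_0\le2$ and $W^2\le Cs^{-2b}$, so this is negative for large $A$. Where $\beta\ge\eps/2$ the last term is at most $-C_1\eps\zeta\omega W^2$, which tends to $-\infty$. The claim follows.

On $\Omega\cap\{s=\eps\zeta\}$ the function $h-f_\Lambda$ is bounded below independently of $\Lambda$. It tends to $+\infty$ at $\partial\Omega$. If $\Omega$ met $\{s<\eps\zeta\}$, it would have an interior minimum for large $\Lambda$, which is impossible. Hence $Z\cap\Sigma=\emptyset$.

The three steps together contradict Proposition \ref{notrap}.
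\end{proof}

The two types of blow-up may be prescribed independently on different components.

\begin{theorem}\label{exist}
On each component prescribe either the condition $\pm f/\Psi(s)\to1$ or, if $b\ge\frac12$, the condition $\pm f/\Gamma(\tau)\to\alpha$. Here $\alpha$ is positive and continuous, and is a constant multiple of $w^{2b-1}$ if $b\ge1$. Then \eqref{GJ} has a smooth solution satisfying these conditions and \eqref{decay}.
\end{theorem}

\begin{proof}
Assume first that each $\alpha$ is smooth. On a collar $\{s\le s_0\}$ of each component, Proposition \ref{compare} or Lemma \ref{slow} provides an ordered sub and supersolution with the prescribed asymptotics. Let $\underline f_1,\overline f_1$ be smooth functions on $M^\circ$ which agree with these for $s\le s_0/2$ and vanish for $r\ge R$. Choose $\chi\in C_c^\infty(M^\circ)$ with $\chi\ge0$ and with $\chi=1$ outside $\{s<s_0/2\}\cup\{r>R+2\}$. We use the regularization of \cite{SY} with a cut-off, as in \cite{BW}:
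\begin{equation}\label{reg}
\J(f)=\eps\chi f,\qquad0<\eps\le1.
\end{equation}
Set $B=\infty$ outside $\{r>R\}$. For a large constant $C$ independent of $\eps$, the functions $\max(\underline f_1-C/\eps,-B)$ and $\min(\overline f_1+C/\eps,B)$ satisfy the hypotheses of Lemma \ref{subsuper}. For $\eps_j\to0$ we obtain solutions $f_j$ of \eqref{reg}. They have the prescribed asymptotics, satisfy $|f_j|\le B$, and $\eps_jf_j$ is locally uniformly bounded.

Let $K\supset\operatorname{supp}\chi$ be the compact region bounded by leaves $\Sigma_{s_1}$ and a large sphere. We claim that $T_j=-\min_Kf_j$ is bounded above. Suppose that $T_j\to\infty$ along a subsequence, and put $h_j=f_j+T_j$. In the collars $f_j$ solves \eqref{GJ}, so Proposition \ref{compare} applies. Near past components it gives $h_j\ge-\Psi_0^+-C$. Near future components it gives $h_j\ge\Psi_c^--C$, where $c=0$ for the first type of blow-up, and $c^{-1/2}w^{2b-1}<\alpha$ for the second. Thus the $h_j$ are locally uniformly bounded below in $M^\circ$. They solve
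\[
\J(h_j)=\eps_j\chi h_j-\eps_jT_j\chi,\qquad0\le\eps_jT_j\le C.
\]
By Lemma \ref{grad}, the functions $\min(h_j,T)$ are locally uniformly Lipschitz for each $T$. A subsequence therefore converges to a continuous $h:M^\circ\to(-\infty,\infty]$, smoothly on $\Omega=\{h<\infty\}$. The set $\Omega$ contains a point of $K$, and it misses $\{r>R\}$ because $h_j\ge T_j-B$. Also $-C\le\J(h)\le0$. This contradicts Proposition \ref{nodomain} and proves the claim.

By symmetry $\max_Kf_j$ is also bounded above. Since $K$ may be taken arbitrarily large, a subsequence of $f_j$ converges smoothly on $M^\circ$ to a solution $f$. It satisfies \eqref{decay} by Lemma \ref{infinity}.

It remains to check the asymptotics, say at a future component. If the barriers used there were $\Psi_c^\pm$, Proposition \ref{compare} gives $\Psi_c^--C\le f_j\le\Psi_c^++C$ uniformly in $j$. If they were $\Phi^\pm_\alpha$, take any smooth $0<\alpha_1<\alpha<\alpha_2$. Since $f_j-\Phi_{\alpha_1}^-$ and $\Phi_{\alpha_2}^+-f_j$ tend to $+\infty$ at $\Sigma$, comparison on a fixed collar gives $\Phi_{\alpha_1}^--C\le f_j\le\Phi_{\alpha_2}^++C$ uniformly in $j$. In both cases $f$ has the prescribed behavior.

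If $\alpha$ is only continuous on components with $b<1$, approximate it uniformly by smooth functions. The argument just given, with $\eps_j=0$, applies to the corresponding solutions.
\end{proof}

\section{Uniqueness of the Fast Solution}\label{sec6}

The difference $\Psi_0^+-\Psi_0^-$ is too large to identify two solutions. We will instead construct barriers from the level sets of a solution, and must first show that these are regular. The outermost condition is used in this section only through Lemma \ref{fol}.

Fix a future component $\Sigma$. A bar will now denote the average over $\Sigma$ with respect to a positive element of $\ker\A^*$, so that $\overline{\A u}=0$. We use the following Liouville property. A solution of
\[
\zeta_{zz}+c\,\zeta_z+\A\zeta=0\quad\text{on }\Sigma\times\mathbb R
\]
is constant if it is bounded, or if it is positive and $c=0$. Indeed, in either case the equation $\overline\zeta''+c\overline\zeta'=0$ forces $\overline\zeta$ to be constant. The Harnack inequality gives $\overline\zeta-\inf\zeta\le C(\zeta-\inf\zeta)$ at every point, and so $\overline\zeta=\inf\zeta$.

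\begin{lemma}\label{regular}
Let $b<\frac{\ell+1}2$, and suppose that $b=0$, or $b>\frac12$, or $\ell<\infty$. Let $f$ be a solution near $\Sigma$ with $f/\Gamma(\tau)\to\infty$. Then $\phi|\nabla f|\to\infty$. Moreover, near $\Sigma$ we can write $f=\psi_0(\sigma)$ with $\psi_0'<0$, where $\sigma$ is smooth for $s>0$ and
\begin{equation}\label{sigma}
\sigma/s\to1,\qquad|\nabla\sigma-\nabla s|\to0,\qquad s|\nabla^2\sigma|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. The graph is nearly vertical.}
We use the local curvature estimate of \cite{SY}, extended to positive warping factors in \cite[Theorem 2.2]{HK}. If the graph of a solution is properly embedded in a ball of the warped product, then its second fundamental form on a smaller ball is bounded in terms of the radii and bounds for $g$, $k$, $\log\phi$ and their derivatives.

If $b=0$, this applies on balls of fixed size in $\widehat M\times\mathbb R$, and on the graph $s\to0$ as $t\to\infty$. If $b>0$, our hypotheses give $\Psi\le Cs|\Psi'|$. For $\ell<\infty$ this is because $\Psi'$ is asymptotic to a power, and for $b>\frac12$ because $I$ is increasing. Then \eqref{error} shows that on the graph
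\begin{equation}\label{pinch}
s=(1+o(1))\Psi^{-1}(t).
\end{equation}
Near a point of the graph with $s=d$ rescale to $(d^{-2}g,d^{-1}k,d^{-b}\phi,d^{b-1}f)$. This preserves the equation and gives uniformly controlled data on a ball of fixed small radius. On this ball the original height varies by $O(d^{1-b})=o(t)$, so the graph lies in $\{s/d=1+o(1)\}$.

In both cases the graph has bounded curvature and lies in a slab of vanishing width. Its normal therefore approaches the line spanned by $\nabla s$. Hence $\phi|\nabla f|\to\infty$ and $\partial_sf\ne0$ on a collar, and the sign of $\partial_sf$ is negative since $f\to\infty$. For large $t$ the graph is thus given by $s=u(y,t)$, with $u_t<0$ and $|u_y|+|u_t|/\phi\to0$.

{\it Step 2. Rescaling.}
Let $\nabla_y$ denote differentiation in $M$ with $t$ held fixed, and put $X=\nabla s-\nabla_yu$ and $E^2=|X|^2+u_t^2/\phi^2$. Then $v=-X/E$. Differentiating $s=u(y,f)$ twice turns \eqref{forms} into
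\begin{equation}\label{side}
\overline g^{ij}(\nabla_y^2u-\nabla^2s-Ek)_{ij}
+\frac{|X|^2u_{tt}+2u_t\langle X,\nabla_yu_t\rangle-2u_t^2\langle X,\nabla\log\phi\rangle}{\phi^2E^2}=0 .
\end{equation}
When $u_t=0$ the first term is $-|X|$ times the expansion of $\{s=u(\cdot,t)\}$. Given a large $t_0$, set
\[
d=\overline u(t_0),\qquad S(y,z)=d^{-1}u(y,t_0+d^{-b}z).
\]
After this substitution the left side of \eqref{side} is smooth in $d\ge0$ and vanishes at $d=0$. Dividing by the coefficient of $S_{zz}$ gives
\begin{equation}\label{Seq}
S_{zz}+G_d(y,S,DS,S_{yy},S_{yz})=0 .
\end{equation}
For $S>0$ the function $G_d$ is smooth in its arguments and in $d\ge0$. It is even in the pair $(S_z,S_{yz})$, and
\[
G_0=S^{2b}\big(\A S-\vartheta'(0)S\big)-2bS_z^2/S .
\]

We claim the following as $t_0\to\infty$. If $\ell=1$, then $S$ converges smoothly near $z=0$ to a function of $z$ with negative derivative. If $\ell\ge2$, then $S\to1$ smoothly on compact subsets of $\Sigma\times\mathbb R$.

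Let $b>0$. Uniform convergence follows from \eqref{pinch}. The limit is $(1+Cz)^{-1/b}$ if $\ell=1$, while $d^{-b}=o(t_0)$ by \eqref{Ibound} if $\ell\ge2$. The leading coefficients of \eqref{Seq} are smooth functions of $(y,d,S,d\,DS)$, and $d\,DS\to0$ by Step 1. The remaining terms are polynomials of degree at most two in $DS$ with coefficients of the same kind. The equation is thus uniformly elliptic and satisfies the natural growth conditions, uniformly in $d$. The interior gradient estimate of Ladyzhenskaya and Ural'tseva \cite[Section 15.3]{GT} and elliptic regularity give smooth convergence.

Let $b=0$. Then $u\to0$ smoothly, and \eqref{side} may be read as a homogeneous linear equation for $u>0$. By the Harnack inequality $S$ subconverges smoothly to a positive solution of $S_{zz}+\A S=\vartheta'(0)S$ with $\overline S(0)=1$. If $\ell\ge2$, the Liouville property shows that the limit is $1$. If $\ell=1$, then $e^{\sqrt\kappa z}$ times the limit is bounded by \eqref{explicit}, and so equals $1$ by the Liouville property with $c=-2\sqrt\kappa$. This proves the claim.

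Now put $V=-S_z>0$, $\eps=\overline V(0)$, $\zeta=V/\overline V$ and $\eta=\zeta_z$. We will show that
\begin{equation}\label{goal}
\zeta\to1\ \text{ smoothly near }z=0,\qquad\sup_\Sigma|\eta(\cdot,0)|=o(\eps).
\end{equation}
For $\ell=1$ this follows at once from the claim.

{\it Step 3. Proof of \eqref{goal} for $\ell\ge2$.}
Here $\eps\to0$. All estimates in this paragraph and the next hold in every $C^j$ norm on compact sets. Differentiating \eqref{Seq} gives
\[
V_{zz}+\mathcal BV_z+\mathcal CV=0,
\]
where $\mathcal B\to0$ and $\mathcal C\to\A$ are operators in $y$ of orders one and two. The Harnack inequality and the Liouville property give $V/\eps\to1$. Hence $\zeta\to1$, and the functions $\beta_1=\overline V'/\overline V$ and $\beta_2=\overline V''/\overline V$ tend to zero. Also $S_z=O(\eps)$ and $DS_z=o(\eps)$. Since $G_d$ is even, the coefficients of $\mathcal B$ are $O(\eps)$. The coefficients of $\mathcal C_z$ are $O(\eps)$ as well. Finally $\mathcal C_z1=\partial_z(\partial_SG_d)=o(\eps)$, because $\partial_S^2G_0$ vanishes on constant functions.

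Substitute $V=\overline V\zeta$, divide by $\overline V$, and differentiate in $z$. The result is
\begin{equation}\label{etaeq}
\eta_{zz}+\mathcal C\eta+\big((2\beta_1+\mathcal B)\eta\big)_z+\beta_2\eta+\beta_2'\zeta
=-(\beta_1\mathcal B\zeta)_z-\mathcal C_z\zeta=o(\eps).
\end{equation}
We have $\overline\zeta=1$ and $\overline\eta=\overline{\A\eta}=0$. Averaging \eqref{etaeq} and integrating by parts in $y$ therefore gives
\begin{equation}\label{mult}
\beta_2'=\overline{e_1\eta+e_2\eta_z}+o(\eps),\qquad e_1,e_2\to0 .
\end{equation}

Regard $\eps$ and $n=\sup_\Sigma|\eta(\cdot,0)|$ as functions of $\xi=\int^{t_0}\overline u^{\,b}dt$. Since $S\to1$, increments of $\xi$ agree asymptotically with $z$ on compact sets. We have $(\log\overline u)_\xi=-\eps\to0$ and $\overline u\to0$, so $\xi\to\infty$. Moreover $n\to0$ and $(\log\eps)_\xi\to0$.

Suppose that $n(\xi_j)\ge c\,\eps(\xi_j)$ for some $c>0$ and $\xi_j\to\infty$. Choose $\delta_j\to0$ with
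\[
\delta_j\ge\sup_{\xi\ge\xi_j/2}|(\log\eps)_\xi|,\qquad\delta_j\xi_j\ge4|\log\eps(\xi_j)|,
\]
and let $\xi_j'$ maximize $n(\xi)e^{-\delta_j|\xi-\xi_j|}$. Then $n(\xi_j')\ge c\,\eps(\xi_j)e^{\delta_j|\xi_j'-\xi_j|}$. Since $n$ is bounded, this forces $|\xi_j'-\xi_j|\le\xi_j/2$ for large $j$. It follows that
\[
n(\xi_j')\ge c\,\eps(\xi_j'),\qquad n(\xi)\le n(\xi_j')e^{\delta_j|\xi-\xi_j'|}.
\]
Rescale about $\xi_j'$ and divide $\eta$ by $n(\xi_j')$. The resulting functions are locally uniformly bounded. By \eqref{mult} the term $\beta_2'\zeta$ in \eqref{etaeq} is of lower order, so the Schauder estimates apply. A subsequence converges to a bounded solution of $\eta_{zz}+\A\eta=0$ on $\Sigma\times\mathbb R$ with $\overline\eta=0$ and $\sup_\Sigma|\eta(\cdot,0)|=1$. This contradicts the Liouville property and proves \eqref{goal}.

{\it Step 4. Conclusion.}
Define $\sigma=\overline u(f)$ and write $u(y,t)=U(y,\overline u(t))$. By Step 2 and \eqref{goal}, both $U/\sigma$ and $U_\sigma=\zeta$ tend to $1$ in $C^2(\Sigma)$, and $\sigma U_{\sigma\sigma}=-\eta/\eps\to0$. Differentiating $s=U(y,\sigma)$ twice gives \eqref{sigma}.
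\end{proof}

\begin{theorem}\label{unique}
Suppose that the hypotheses of Lemma \ref{regular} on $b$ and $\ell$ hold on every component. Then at most one solution on $M^\circ$ tends to zero at infinity and satisfies $\pm f/\Gamma(\tau)\to\infty$.
\end{theorem}

\begin{proof}
Let $f_1$ and $f_2$ be two such solutions. Near a future component write $f_1=\psi_0(\sigma)$ as in Lemma \ref{regular}, and let $m_0=-\sigma^{2b}\psi_0'$. The quantities $p$, $\nu$, $\theta$ will refer to $f_1$. By \eqref{sigma} we have $\nu(\log(\phi^2\sigma^{-2b}|\nabla\sigma|))=o(\sigma^{-1})$, so the equation $\Q(f_1)=0$ gives
\begin{equation}\label{ptheta}
p^2\theta=-|\nabla\sigma|\,m_0'/m_0+o(\sigma^{-1}).
\end{equation}
Choose $\gamma>0$ with $I=O(s^{4\gamma})$. For $0<c\le1$ define $\psi_c(\sigma)$ by
\[
\psi_c'=\Lambda\psi_0',\qquad\Lambda=(1+c\,m_0^2\sigma^{2\gamma})^{-1/2},\qquad\psi_c(\sigma_0)=\psi_0(\sigma_0).
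\]
Then $\Lambda'/\Lambda=(\Lambda^2-1)(m_0'/m_0+\gamma/\sigma)$. The function $\psi_c$ has the same level sets as $f_1$, with $\Lambda p$ in place of $p$. Note that $(\Lambda p)^{-2}\le p^{-2}+C\sigma^{2\gamma}\to0$. The last term of \eqref{Q} is a smooth function of $p^{-2}$, so it changes by $O(1-\Lambda^2)$. Subtracting $\Q(f_1)=0$ and using \eqref{ptheta},
\[
\Q(\psi_c)=|\nabla\sigma|\frac{\Lambda'}\Lambda+(\Lambda^2-1)\big(p^2\theta+O(1)\big)
=(\Lambda^2-1)\,\frac{\gamma|\nabla\sigma|+o(1)}\sigma ,
\]
uniformly in $c$. Hence $\psi_c$ is a strict subsolution on $\{\sigma\le\sigma_0\}$, with $\sigma_0$ independent of $c$.

We have $|\psi_c'|\le c^{-1/2}\sigma^{-2b-\gamma}$, whereas $|\Psi'|\ge C^{-1}s^{-2b-2\gamma}$ and $\Psi\to\infty$. Thus $\psi_c=o(\Psi)$, and $f_2-\psi_c\to+\infty$ at $\Sigma$ by \eqref{error}. The minimum of $f_2-\psi_c$ is therefore attained on $\{\sigma=\sigma_0\}$. Letting $c\to0$ gives
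\[
f_2-f_1\ge\min_{\{\sigma=\sigma_0\}}(f_2-f_1)\quad\text{on }\{\sigma\le\sigma_0\}.
\]
The same conclusion holds at past components, by applying this argument to the pair $(-f_2,-f_1)$.

Consequently a negative infimum of $f_2-f_1$ would be attained in $M^\circ$. The difference solves a linear elliptic equation with no zeroth order term, so by the strong maximum principle it would be a negative constant. This contradicts the decay at infinity. Hence $f_2\ge f_1$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{classical}]
Part (1) follows from Theorem \ref{exist} and \eqref{error}, and part (2) is Theorem \ref{unique}. Part (3) follows from Theorem \ref{exist} and Proposition \ref{rigid}, and part (4) is Proposition \ref{nonexist}. The corollary is the case $\phi\equiv1$ of (1) and (2).
\end{proof}

We close by illustrating the different ranges of $b$.

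\begin{example}
Take the exterior of the time symmetric Schwarzschild slice of mass $\mathsf m$, regard its boundary as a future horizon, and let $\phi=\tau^b$ near the boundary. Here $L=-\Delta+(2\mathsf m)^{-2}$, so $\ell=1$. For $0<b<1$ we may take $w^b=2\mathsf m$ and $\kappa=1$, and the unique fast solution satisfies
\[
f=\frac{2\mathsf m\sqrt{1-b}}{b}\,\tau^{-b}+O(1).
\]
For $b<\frac12$ no other solution tends to $+\infty$ at the horizon and to zero at infinity. For $\frac12\le b<1$ there is another one for every positive continuous function $\alpha$ on the horizon, so most blow-up solutions are not spherically symmetric. The Schwarzschild lapse has $b=1$, and in that case every solution is bounded near the horizon, since part (4) applies with both signs. In \cite[Section 6]{HK} the failure of blow-up at $b=l=1$ was exhibited for a particular solution.
\end{example}

\end{document}
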